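# Berry–Esseen and local limit theorems for quantum spin systems in equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the law of a sum of $N$ local, possibly non-commuting observables of a quantum spin system. In a gapped ground state, and in any Gibbs state with exponentially decaying correlations, we show that its Kolmogorov distance to the normal law is $O(N^{-1/2})$. This rate is optimal and removes the logarithmic factors of earlier bounds. For such Gibbs states we also prove a local limit theorem, which counts the eigenvalues of a Hamiltonian in windows of any fixed width. An optimal anticoncentration bound holds at every positive temperature, with no assumption on correlations.

## 1. Introduction

Let $\Lambda$ be a connected graph with $N$ vertices, each carrying a copy of $\mathbb C^q$. We fix $d\ge1$ and $K\ge2$, and assume that $q\le K$ and that every ball $B_r(x)$ has at most $K(1+r)^d$ vertices. Boxes and tori of dimension $d$ are the main examples. Write $\mathcal A_X$ for the algebra of operators acting only on the sites of $X\subseteq\Lambda$. A *local sum* is an operator
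$$A=\sum_{x\in\Lambda}a_x,\qquad a_x=a_x^*\in\mathcal A_{B_K(x)},\qquad \|a_x\|\le1 .$$
The terms need not commute. Measuring $A$ in a state $\omega$ gives a random variable, also denoted $A$, with $\mathbb E f(A)=\omega(f(A))$. Let $\mu$ be its mean, $\sigma^2$ its variance and $\varphi(t)=\omega(e^{itA})$ its Fourier transform. We want to compare its law with $\gamma=\mathcal N(\mu,\sigma^2)$, in particular in the Kolmogorov distance
$$d_{\rm Kol}(A,\gamma)=\sup_{y\in\mathbb R}\big|\mathbb P(A\le y)-\gamma((-\infty,y])\big| .$$

For independent random variables, the Berry–Esseen theorem bounds this distance by $O(N^{-1/2})$. The local theorems of Gnedenko and Stone give the probability of a point or of an interval of fixed length. For quantum systems, the best general result we know of is due to Cramer, Brandão, Guţă, Alhambra and Scandi [BC15, CBG+26]: in a state with a finite correlation length, and for $\sigma^2$ of order $N$,
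$$d_{\rm Kol}(A,\gamma)\le C\,N^{-1/2}(\log N)^{C}.\tag{1.1}$$

This leaves two problems open. Can the logarithm be removed? Is there a local theorem? When $A$ is the Hamiltonian, the second problem amounts to computing the microcanonical entropy up to $o(1)$. We answer both for Gibbs states, and the first also for gapped ground states.

**Equilibrium states.** Let $H$ be a local sum, possibly equal to $A$. A *Gibbs state* has density matrix $\rho=e^{-\beta H}/Z_\beta$ with $0\le\beta\le K$. A *gapped ground state* is the eigenvector of the lowest eigenvalue of $H$, when this eigenvalue is simple and at distance at least $1/K$ from the rest of the spectrum.

**Definition 1.1.** A state is *exponentially clustering* if, for all disjoint $X,Y$ and all $P\in\mathcal A_X$, $Q\in\mathcal A_Y$,
$$|\omega(PQ)-\omega(P)\omega(Q)|\le K^{|X|+|Y|}e^{-\operatorname{dist}(X,Y)/K}\|P\|\|Q\| .$$

This holds at high temperature [FU15]. It holds for every gapped ground state, with $K$ replaced by a constant depending on $d$ and $K$ [HK06, NS06].

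A local theorem needs a condition that excludes lattice effects. Let $\operatorname{tr}$ be the normalized trace, and put $\|P\|_2^2=\operatorname{tr}(P^*P)$ and $\alpha_t(P)=e^{itA}Pe^{-itA}$.

**Definition 1.2.** Let
$$\mathcal E(t)=\sum_{x\in\Lambda}\int\|\alpha_t(V)-V\|_2^2\,dV,$$
where $dV$ is the Haar measure on the unitaries of the site $x$. For $T,\lambda>0$, we call $A$ *$(T,\lambda)$-aperiodic* if $\mathcal E(t)\ge\lambda t^2N$ for all $|t|\le T$.

This condition does not involve the state. Note that $\mathcal E(t)=0$ exactly when $e^{itA}$ is a scalar.

Throughout, $C$ and $c$ are positive constants depending only on $d$ and $K$, and on $T,\lambda,k$ when these occur. The standard normal density is $\mathfrak n$.

Section 2 states the results and Section 3 compares them with earlier work. Section 4 discusses optimality and Section 5 gives applications. The proofs are in Section 6. They start from the Fourier method that Janisch and Lehéricy [JL24] developed for dependency graphs.

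## 2. Main results

**Theorem 2.1.** *Let $\omega$ be a gapped ground state or an exponentially clustering Gibbs state. If $A$ is a local sum with $\sigma^2\ge N/K$, then*
$$d_{\rm Kol}(A,\gamma)\le \frac{C}{\sqrt N}.$$

The next theorem makes no assumption on correlations, so it also holds at and below critical temperatures.

**Theorem 2.2.** *Let $\omega$ be any Gibbs state and let $A$ be $(T,\lambda)$-aperiodic. For every integer $k\ge1$,*
$$|\varphi(t)|\le C\,(t^2N)^{-k}\qquad(0<|t|\le T),\tag{2.1}$$
*and for every interval $I$,*
$$\mathbb P(A\in I)\le \frac{C(1+|I|)}{\sqrt N}.\tag{2.2}$$
*If $\|A-\operatorname{tr}A\|_2^2\ge N/K$, then $A$ is $(T,\lambda)$-aperiodic for some $T,\lambda$ depending only on $d$ and $K$.*

**Theorem 2.3.** *Let $\omega$ be an exponentially clustering Gibbs state and let $A$ be $(T,\lambda)$-aperiodic. Then $cN\le\sigma^2\le CN$ for $N\ge C$, and for every bounded interval $I$,*
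$$|\mathbb P(A\in I)-\gamma(I)|\le\frac{\sqrt{2\pi}}{T\sigma}+\frac{C(1+|I|)}{N}.\tag{2.3}$$
*If moreover $T=\pi$ and the spectrum of $A$ lies in $\mathbb Z$, then*
$$\sup_{m\in\mathbb Z}\Big|\sigma\,\mathbb P(A=m)-\mathfrak n\Big(\frac{m-\mu}\sigma\Big)\Big|\le\frac C{\sqrt N}.\tag{2.4}$$

Suppose now that $\Lambda=(\mathbb Z/L\mathbb Z)^d$ with $L\to\infty$, and that the $a_x$ are the translates of a fixed operator. These terms also generate a dynamics $\alpha^\infty_t$ on $\mathbb Z^d$. We call $t>0$ a *period* of $A$ if $\alpha_t^\infty$ is the identity.

**Corollary 2.4.** *If $A$ has no period in $(0,T]$, then it is $(T,\lambda)$-aperiodic for some $\lambda>0$ and all large $L$. If $A$ has no period at all, then in exponentially clustering Gibbs states, for every $\delta>0$,*
$$\sup_{E\in\mathbb R}\Big|\sigma\,\mathbb P(A\in[E,E+\delta])-\delta\,\mathfrak n\Big(\frac{E-\mu}{\sigma}\Big)\Big|\longrightarrow0 .\tag{2.5}$$

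**Remark 2.5.** The number of up spins in a spin-$\frac12$ system has $\mathcal E(t)=2N\sin^2(t/2)$, so (2.4) applies to it.

The Heisenberg Hamiltonian has no period. Indeed, let $X_0$ flip the spin at the origin. In the fully polarized state, $\alpha^\infty_t(X_0)X_0$ has expectation $\int e^{-it\epsilon(p)}dp$, where $\epsilon$ is the one-magnon energy and $dp$ is the normalized measure on the Brillouin zone. Since $\epsilon$ is continuous and not constant, this has modulus less than $1$ for $t\ne0$.

## 3. Comparison to the state of the art

Central limit theorems for non-commuting local sums go back to Goderis and Vets [GV89]. The work closest to ours is (1.1). It was stated in [BC15], with the power $(\log N)^{2d}$, and developed in [CBG+26]. Theorem 2.1 removes the logarithm for Gibbs states and gapped ground states. It does not contain (1.1), which also covers states out of equilibrium.

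The rate $N^{-1/2}$ follows by standard arguments when $N^{-1}\log\omega(e^{zA})$ is analytic and bounded in a fixed disc. Cluster expansions provide such a disc in perturbative regimes, see for example [NR04]. We neither assume nor prove that one exists. Analyticity also says nothing about frequencies outside the disc, and to our knowledge (2.5) is new for general non-commuting sums even at $\beta=0$.

For classical Gibbs fields, local theorems are due to Dobrushin and Tirozzi [DT77]. They condition on the spins outside a sparse sublattice, which is not possible for a general quantum Gibbs state. Likewise, the bounds for dependency graphs in [JL24], and their sharp form in [Jan26], need commuting variables and exact independence.

At arbitrary temperature, Anshu, Arunachalam, Kuwahara and Soleimanifar [AAKS21] proved lower bounds on variances, of order $N$ for the energy. By Chebyshev's inequality, (2.2) implies such a bound.

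Finally, the equivalence of ensembles in [BC15] requires an energy window of width at least of order $(\log N)^{2d}$. Tasaki [Tas18] allows a bounded window, placed at a specially chosen energy. Corollary 5.2 allows a bounded window at any energy within one standard deviation of the mean.

## 4. Optimality

Let $A$ count the up spins, either at $\beta=0$ or in the ground state of a uniform transverse field. Its law is binomial and has atoms of order $N^{-1/2}$. Hence Theorem 2.1 and (2.2) are sharp, and the first term of (2.3) cannot be dropped.

Clustering is needed in Theorem 2.1, since the magnetization of the planar Ising model is bimodal at low temperature. The bound on $\beta$ is needed in Theorem 2.2, since the energy of a ground state is deterministic.

The absence of periods is necessary for (2.5). Suppose that $t$ is a period, and let $U=e^{itA}$ on the torus. The Lieb–Robinson bound (6.3) gives $\|[U,V]\|=O(e^{-cL})$ for all one-site unitaries $V$. Averaging over $V$ at each site in turn gives $\|U-\operatorname{tr}U\|=O(Ne^{-cL})$. The whole spectrum of $A$ then lies within $o(1)$ of an arithmetic progression of step $2\pi/t$, and (2.5) fails for small $\delta$.

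We do not treat degenerate ground states, general clustering states out of equilibrium, or windows that shrink at a prescribed rate.

## 5. Applications

In Sections 5.1 and 5.2 we take $A=H$.

### 5.1. Counting eigenvalues

**Corollary 5.1.** *Let $H$ be translation invariant and without period, with exponentially clustering Gibbs states at some fixed $\beta\ge0$. Fix $\delta,M>0$. Uniformly in $|E-\mu|\le M\sigma$, the number of eigenvalues of $H$ in $[E,E+\delta]$ is*
$$(1+o(1))\,\frac{Z_\beta\, e^{\beta E}}{\sigma}\;\mathfrak n\Big(\frac{E-\mu}\sigma\Big)\int_0^\delta e^{\beta y}\,dy .$$

*Proof.* This number equals $Z_\beta\,\mathbb E[e^{\beta H}\mathbf 1_{[E,E+\delta]}(H)]$. Cut the window into $m$ equal parts and apply (2.5) to each. Then let $m\to\infty$. ∎

### 5.2. Equivalence of ensembles

Let $\Pi$ be the spectral projection of $H$ on $[E-\delta,E]$, and let $\omega_{\rm mc}$ be the state with density matrix $\Pi/\operatorname{Tr}\Pi$.

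**Corollary 5.2.** *Let $\omega$ be an exponentially clustering Gibbs state with $\sigma^2\ge N/K$ and $N\ge C$. There is $\delta_0=\delta_0(d,K)$ such that, if $\delta\ge\delta_0$ and $|E-\mu|\le\sigma$, then $\Pi\neq0$ and every local sum $A'$ satisfies*
$$\frac1N\,|\omega_{\rm mc}(A')-\omega(A')|\le C\sqrt{\frac{\log N}{N}} .$$

*Proof.* By Theorem 2.1, $\mathbb P(H\in[E-\delta_0,E])\ge N^{-1/2}$ if $\delta_0$ is large enough. Hence $\operatorname{Tr}\Pi\ge Z_\beta e^{\beta(E-\delta_0)}N^{-1/2}$. Since $\Pi\le Z_\beta e^{\beta E}\rho$, we get $\Pi/\operatorname{Tr}\Pi\le C\sqrt N\rho$. For an even $J$ of order $\log N$, Jensen's inequality and the moment bound (6.2) give
$$|\omega_{\rm mc}(A')-\omega(A')|^J\le C\sqrt N\,(CJN)^{J/2}. \qquad ∎$$

### 5.3. From central to local limit theorems

The following quantum form of the Dobrushin–Tirozzi theorem needs no clustering.

**Corollary 5.3.** *Consider Gibbs states with $N\to\infty$, and $(\pi,\lambda)$-aperiodic local sums with spectrum in $\mathbb Z$. If $(A-\mu)/\sqrt N$ converges in law, then the limit has a smooth density $f$, and*
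$$\sup_{m\in\mathbb Z}\Big|\sqrt N\,\mathbb P(A=m)-f\Big(\frac{m-\mu}{\sqrt N}\Big)\Big|\longrightarrow0 .$$

*Proof.* By (2.1), the Fourier transforms of $(A-\mu)/\sqrt N$ are bounded by $C(1+u^2)^{-k}$ on $|u|\le\pi\sqrt N$, for every $k$. Use Fourier inversion and dominated convergence. ∎

## 6. Proof of the main results

### 6.1. Overview of the proofs

We estimate $\varphi$ in two ranges. At low frequencies we follow [JL24]. There, cumulants are bounded by counting spanning trees in a dependency graph, as in [FMN16]. When the cumulant series is not available, a truncation is chosen separately at each frequency. In [JL24] it is the size of the summands that is truncated. Our summands are bounded, but their range of dependence is not. We therefore count trees at every range, and let the frequency determine the order at which the series is cut. Cumulant estimates of this kind are classical for mixing variables [SS91].

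This reaches $|t|\le N^{-1/2+c}$, whereas the optimal rate requires frequencies of order one. For those we write $\varphi(t)$ as the overlap of two vectors. Each is annihilated by a sum of almost local operators, and the two sums differ by an operator with real part at least $c|t|N$. Repeated integration by parts, as in the method of non-stationary phase, then shows that the overlap is small. This is the main new step.

Some of its tools are borrowed. Spectral filters come from the theory of gapped systems [HW05]. Almost local annihilators of purified Gibbs states appear in [CKG23], and averaging over local unitaries is used in [AAKS21].

We assume throughout that $N\ge C$, since the bounds are otherwise trivial.

### 6.2. Cumulants of the sum

**Lemma 6.1.** *In an exponentially clustering state, the cumulants of $A$ satisfy $|\kappa_r(A)|\le N(Cr^{d+2})^r$ for all $r\ge2$.*

*Proof.* Fix $\mathbf x\in\Lambda^r$. For $I\subseteq\{1,\dots,r\}$, put $m(I)=\omega(\prod_{i\in I}a_{x_i})$, with the factors in increasing order of $i$. Define
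$$\kappa(\mathbf x)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}m(I),$$
where $\pi$ runs over the partitions of $\{1,\dots,r\}$. Summing over $\mathbf x$ turns $m(I)$ into $\omega(A^{|I|})$, so $\kappa_r(A)=\sum_{\mathbf x}\kappa(\mathbf x)$. We have $|m(I)|\le1$ and $\sum_\pi(|\pi|-1)!\le r^r$.

Let $\ell(\mathbf x)$ be the least integer $\ell\ge0$ such that joining $i$ and $j$ whenever $\operatorname{dist}(x_i,x_j)\le\ell$ gives a connected graph. We claim that
$$|\kappa(\mathbf x)|\le(Cr)^re^{-\ell(\mathbf x)/K}.$$
This is clear if $\ell(\mathbf x)\le2K$. Otherwise the indices split into two nonempty sets $S,S'$ whose points are at distance at least $\ell(\mathbf x)$. Operators from different sets commute, and their supports have total size at most $Cr$. By clustering, $m(I)$ is within $C^re^{-\ell(\mathbf x)/K}$ of $\tilde m(I)=m(I\cap S)\,m(I\cap S')$.

Now $\kappa(\mathbf x)$ is the coefficient of $z_1\cdots z_r$ in $\log\sum_Im(I)\prod_{i\in I}z_i$. For $\tilde m$ the sum factorizes, so this coefficient vanishes. Replacing $m$ by $\tilde m$ one factor at a time proves the claim.

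If $\ell(\mathbf x)\le\ell$, the graph above contains one of the $r^{r-2}$ spanning trees. Each tree accounts for at most $N(K(1+\ell)^d)^{r-1}$ tuples. Therefore
$$|\kappa_r(A)|\le N(Cr^2)^r\sum_{\ell\ge0}(1+\ell)^{dr}e^{-\ell/K}\le N(Cr^{d+2})^r. \qquad ∎$$

### 6.3. Fourier transform at low frequencies

Put $W=(A-\mu)/\sqrt N$, $v^2=\sigma^2/N$, $g(u)=\mathbb Ee^{iuW}$ and $\eta=1/(8d+14)$. Lemma 6.1 gives $v\le C$.

**Lemma 6.2.** *In an exponentially clustering state, for $|u|\le N^{\eta/3}$,*
$$|g(u)-e^{-v^2u^2/2}|\le CN^{-1/2}\big(|u|^3e^{-v^2u^2/2}+|u|e^{-u^2}\big).\tag{6.1}$$
*Moreover, for every even $J$ with $2\le J\le N^\eta$,*
$$\mathbb EW^J\le(CJ)^{J/2}.\tag{6.2}$$

*Proof.* For such a $J$, consider the entire function
$$\Psi_J(z)=\exp\Big(\sum_{r=2}^J\frac{\kappa_r(W)}{r!}z^r\Big)=\sum_{j\ge0}c_jz^j .$$
Then $c_j=\mathbb EW^j/j!$ for $j\le J$.

Let $|z|\le\sqrt J$. By Lemma 6.1, the term $r=3$ in the exponent is at most $C|z|^3N^{-1/2}$. The terms $r\ge4$ sum to at most
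$$|z|^3N\sum_{r\ge4}\big(CJ^{d+3/2}N^{-1/2}\big)^r\le C|z|^3J^{4d+6}N^{-1}\le C|z|^3N^{-1/2}.$$
The last quantity is at most $1$. Hence $\Psi_J(z)=e^{v^2z^2/2}\big(1+O(|z|^3N^{-1/2})\big)$, and $|\Psi_J(z)|\le e^{C_1J}$ for a constant $C_1$. Cauchy's estimate gives $|c_j|\le e^{C_1J}J^{-j/2}$, which proves (6.2).

Let $\theta=|u|/\sqrt J$, and suppose that $\theta\le\theta_0:=e^{-2C_1-2}$. Taylor's formula for $g$ gives
$$|g(u)-\Psi_J(iu)|\le c_J|u|^J+\sum_{j\ge J}|c_j||u|^j\le3e^{C_1J}\theta^J\le3|u|e^{-J}.$$
We now let the truncation depend on the frequency, taking for $J$ the least even integer above $u^2/\theta_0^2+\log N$. Then $J\le N^\eta$ and $e^{-J}\le e^{-u^2}/N$, and (6.1) follows. ∎

### 6.4. An overlap bound

Let $\tau_s(P)=e^{isH}Pe^{-isH}$. We use the Lieb–Robinson bound in the following form [LR72, NSY19]. If $P\in\mathcal A_{B_r(x)}$ and $\tau'_s$ is generated by the terms of $H$ supported in $B_{r+\ell}(x)$, then
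$$\|\tau_s(P)-\tau'_s(P)\|\le C(1+r)^d\,\|P\|\,e^{C|s|-\ell}.\tag{6.3}$$
The same bound holds for $\alpha_s$, and in infinite volume.

Call $P$ *almost local at $x$* if $\|P\|\le C$ and, for all $m$ and $r\ge0$, it lies within $C_m(1+r)^{-m}$ of $\mathcal A_{B_r(x)}$. The constants must not depend on $\Lambda$, $x$ or $t$. This property is preserved by sums, products, adjoints and averages. Call $Q=\sum_xQ_x$ *extensive* if each $Q_x$ is almost local at $x$. In that case $\|Q\|\le CN$.

**Lemma 6.3.** *Let $P$ be almost local at $x$.*

*(a) If $Q$ is extensive, then $[Q,P]$ is almost local at $x$, each of its constants being bounded linearly in finitely many constants of $P$. In particular, commutators of extensive operators are extensive.*

*(b) The operators $\tau_s(P)$ and $\alpha_s(P)$ are almost local at $x$, with constants $C_m(1+|s|)^m$. In particular, $\int f(s)\tau_s(P)\,ds$ is almost local at $x$ if $f$ is bounded and decays faster than every power.*

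*Proof.* (a) Approximating $Q_y$ and $P$ in disjoint balls gives $\|[Q_y,P]\|\le C_m(1+\operatorname{dist}(x,y))^{-m}$. So the sum over $y$ is bounded, and the terms with $\operatorname{dist}(x,y)>r/2$ contribute $O((1+r)^{d+1-m})$. In the $O((1+r)^d)$ other terms, replace both operators by approximants in balls of radius $r/2$.

(b) If $r\ge C'(1+|s|)$ with $C'$ large, approximate $P$ in $B_{r/2}(x)$ and apply (6.3) with $\ell=r/2$. For smaller $r$, use the approximant $0$. ∎

We write $\operatorname{Re}Y=(Y+Y^*)/2$ and $\operatorname{ad}_bY=[b,Y]$.

**Lemma 6.4.** *Let $\Omega,\Omega'$ be unit vectors and $b,b'$ extensive operators such that*
$$b\,\Omega=0,\qquad b'\Omega'=0,\qquad \operatorname{Re}(b'-b)\ge c|t|N,$$
*where $0<|t|\le T$. Then $|\langle\Omega',\Omega\rangle|\le C(t^2N)^{-k}$ for every $k\ge1$.*

*Proof.* Put $G=b'^*-b$. Since $\operatorname{Re}G=\operatorname{Re}(b'-b)$, the operator $G$ is invertible and $\|G^{-1}\|\le C/(|t|N)$. For any operator $Y$, using first $b'\Omega'=0$ and then $b\,\Omega=0$,
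$$\langle\Omega',Y\Omega\rangle=\langle\Omega',GG^{-1}Y\Omega\rangle=-\langle\Omega',bG^{-1}Y\Omega\rangle=-\langle\Omega',[b,G^{-1}Y]\Omega\rangle .$$
Apply this identity $k$ times, starting from $Y=1$. Expand by the Leibniz rule and the formula $[b,G^{-1}]=-G^{-1}[b,G]G^{-1}$.

The result is a sum of at most $C$ products. For some $1\le j\le k$, each product has $k+j$ factors $G^{-1}$ and $j$ factors $\operatorname{ad}_b^i G$ with $1\le i\le k$. The latter are extensive by Lemma 6.3(a). So each product has norm at most
$$C(|t|N)^{-k-j}N^j\le C(t^2N)^{-k}. \qquad ∎$$

### 6.5. High frequencies in a Gibbs state

*Proof of (2.1).* Write $D(P)=\alpha_t(P)-P$ and $|P|^2=P^*P$. Since
$$D(P)=i\int_0^t\alpha_s([A,P])\,ds,$$
the operator $D(P)/t$ is almost local whenever $P$ is, uniformly in $0<|t|\le T$. Let $\mathbb E_x$ denote the average over a Haar-distributed unitary $V\in\mathcal A_{B_\ell(x)}$. The radius $\ell\ge1$ will be chosen below.

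**Step 1: an operator inequality.** Let $V_0$ be a unitary at the site $x$. Since $D(V_0V)=\alpha_t(V_0)D(V)+D(V_0)V$, every vector $\psi$ satisfies
$$\|D(V_0)V\psi\|^2\le2\|D(V_0V)\psi\|^2+2\|D(V)\psi\|^2 .$$
As $V_0V$ is also Haar distributed, we obtain
$$4\,\mathbb E_x|D(V)|^2\ge\mathbb E_x\big[V^*|D(V_0)|^2V\big].$$
The operator $|D(V_0)|^2$ is within $Ct^2/\ell$ of $\mathcal A_{B_\ell(x)}$, with $C$ independent of $\ell$. On that algebra, averaging over conjugation by $V$ gives the normalized trace. So the right-hand side is at least $\|D(V_0)\|_2^2-Ct^2/\ell$.

Average over $V_0$, sum over $x$, and fix $\ell$ large in terms of $d,K,T,\lambda$. By aperiodicity,
$$\sum_x\mathbb E_x|D(V)|^2\ge\frac{\lambda}{8}\,t^2N.\tag{6.4}$$

**Step 2: smoothing.** For $0<\varepsilon\le1$, let $f_\varepsilon$ be the centered Gaussian density of variance $\varepsilon^2$, extended to complex arguments. Set
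$$V_\varepsilon=\int f_\varepsilon(s)\tau_s(V)\,ds,\qquad \widetilde V_\varepsilon=\int f_\varepsilon(s+i\beta/2)\,\tau_s(V)\,ds .$$
Shifting the contour shows that $\widetilde V_\varepsilon=e^{\beta H/2}V_\varepsilon e^{-\beta H/2}$, that is,
$$V_\varepsilon\,\rho^{1/2}=\rho^{1/2}\,\widetilde V_\varepsilon.\tag{6.5}$$
Both operators are almost local at $x$ by Lemma 6.3(b), with constants depending on $\varepsilon$.

We have $\tau_s(V)-V=i\int_0^s\tau_{s'}([H,V])\,ds'$. Lemma 6.3 therefore gives $\|[A,\tau_s(V)-V]\|\le C|s|(1+|s|)^C$. Integrating against $f_\varepsilon$,
$$\|D(V_\varepsilon)-D(V)\|\le|t|\,\|[A,V_\varepsilon-V]\|\le C\varepsilon|t|,\tag{6.6}$$
with $C$ independent of $\varepsilon$.

**Step 3: the annihilators.** Consider the space of operators with the scalar product $\operatorname{Tr}(P^*Q)$. It is a spin system on $\Lambda$ with $q^2$ states per site. Left and right multiplication by $P$, denoted $\mathsf L(P)$ and $\mathsf R(P)$, have the same norm and support as $P$, and $\mathsf L$ is a $*$-homomorphism.

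The unit vectors $\Omega=\rho^{1/2}$ and $\Omega'=e^{itA}\rho^{1/2}$ satisfy $\langle\Omega,\Omega'\rangle=\varphi(t)$. Put $M_V=D(V)^*/|t|$ and
$$b=\sum_x\mathbb E_x\Big[\mathsf L(M_V)\big(\mathsf L(V_\varepsilon)-\mathsf R(\widetilde V_\varepsilon)\big)\Big],$$
$$b'=\sum_x\mathbb E_x\Big[\mathsf L(M_V)\big(\mathsf L(\alpha_t(V_\varepsilon))-\mathsf R(\widetilde V_\varepsilon)\big)\Big].$$
By (6.5), $b\,\Omega=0$ and $b'\Omega'=0$. The right multiplications cancel in the difference:
$$b'-b=\mathsf L\Big(\sum_x\mathbb E_x\big[M_VD(V_\varepsilon)\big]\Big).$$
Since $\|M_V\|\le C$, the estimates (6.4) and (6.6) give
$$\operatorname{Re}(b'-b)\ge(\lambda/8-C\varepsilon)\,|t|N .$$
Fix $\varepsilon$ with $C\varepsilon\le\lambda/16$. Then $b$ and $b'$ are extensive, and Lemma 6.4 proves (2.1). ∎

The next lemma gives the last assertion of Theorem 2.2 and relates it to the variance.

**Lemma 6.5.** *(a) If $\|A-\operatorname{tr}A\|_2^2\ge\lambda N$, then $A$ is $(c\sqrt\lambda,\lambda/2)$-aperiodic, where $c=c(d,K)$.*

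*(b) In an exponentially clustering state, $\sigma^2\le C\|A-\operatorname{tr}A\|_2^2$.*

*Proof.* Let $\mathsf E_x$ be the normalized partial trace over the site $x$. These maps are commuting orthogonal projections for $\|\cdot\|_2$. They give an orthogonal decomposition
$$A-\operatorname{tr}A=\sum_{X\ne\emptyset}A_X,\qquad A_X=\prod_{x\in X}(1-\mathsf E_x)\prod_{y\notin X}\mathsf E_y\,A\ \in\mathcal A_X .$$
Here $A_X=0$ unless $X$ lies in a ball of radius $K$.

(a) For a unitary $V$ at the site $x$, we have $\|D(V)-it[A,V]\|\le Ct^2$. Moreover $\int\|[A,V]\|_2^2\,dV=2\|A-\mathsf E_xA\|_2^2$, and
$$\sum_x\|A-\mathsf E_xA\|_2^2=\sum_X|X|\,\|A_X\|_2^2\ge\lambda N .$$
Hence $\mathcal E(t)\ge\lambda t^2N-Ct^4N$.

(b) The sets $X$ have bounded size, so $\|A_X\|\le C\|A_X\|_2$. Each site lies in a bounded number of them. Thus
$$\sigma^2\le C\sum_{X,Y}e^{-\operatorname{dist}(X,Y)/K}\|A_X\|_2\|A_Y\|_2\le C\sum_X\|A_X\|_2^2. \qquad ∎$$

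### 6.6. High frequencies in a gapped ground state

**Lemma 6.6.** *In a gapped ground state with $\sigma^2\ge N/K$, the bound (2.1) holds for some $T=T(d,K)>0$.*

*Proof.* Let $\Omega$ be the ground state. Fix a smooth odd function $\theta$ that vanishes near $0$ and equals $1$ on $[1/K,\infty)$. The function $\theta(\nu)/\nu^3$ and all its derivatives are integrable. It therefore equals $\int f(s)e^{is\nu}ds$ for a bounded $f$ that decays faster than every power.

For a self-adjoint extensive $Q$, the operator
$$\Theta(Q)=\int f(s)\,\tau_s(\operatorname{ad}_H^3Q)\,ds$$
is extensive by Lemma 6.3. In an eigenbasis of $H$, its entries are $\theta(E_i-E_j)Q_{ij}$. So $\Theta(Q)^*=-\Theta(Q)$, and the gap gives $\Theta(Q)\Omega=(Q-\omega(Q))\Omega$. The extensive operator $\mathsf b(Q)=Q-\omega(Q)-\Theta(Q)$ thus satisfies
$$\mathsf b(Q)\Omega=0,\qquad \operatorname{Re}\mathsf b(Q)=Q-\omega(Q),\qquad \mathsf b(Q)^*\Omega=2(Q-\omega(Q))\Omega .$$

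Let $b_1=i\,\mathsf b(A)$ and $Q=\operatorname{Re}(i[A,b_1])$. Then $\omega(i[A,b_1])=\omega(\mathsf b(A)A)=2\sigma^2$, so $\omega(Q)=2\sigma^2$. For $0<t\le1$, put
$$\Omega'=e^{itA}\Omega,\qquad b=b_1+t\,\mathsf b(Q),\qquad b'=\alpha_t(b_1).$$
These operators are extensive, with $b\,\Omega=0$ and $b'\Omega'=0$. Since $\|[A,[A,b_1]]\|\le CN$, Taylor's formula gives
$$\operatorname{Re}(b'-b)\ge tQ-t(Q-2\sigma^2)-Ct^2N=2t\sigma^2-Ct^2N .$$
This is at least $tN/K$ for $t\le T$, if $T$ is small enough. Apply Lemma 6.4, and use $|\varphi(-t)|=|\varphi(t)|$ for negative $t$. ∎

### 6.7. From Fourier transforms to probabilities

We use Selberg's functions [Vaa85]. For a bounded interval $I$ and $T>0$, there are continuous integrable functions $f_-\le\mathbf 1_I\le f_+$ whose Fourier transforms vanish outside $[-T,T]$, with $\|f_\pm-\mathbf 1_I\|_{L^1}=2\pi/T$.

*Proof of (2.2).* By Fourier inversion and (2.1) with $k=1$,
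$$\mathbb P(A\in I)\le\mathbb Ef_+(A)\le C(1+|I|)\int_{-T}^T|\varphi(t)|\,dt\le \frac{C(1+|I|)}{\sqrt N}. \qquad ∎$$

Suppose now that the state is exponentially clustering, that $v\ge c$, and that (2.1) holds. Then
$$|g(u)-e^{-v^2u^2/2}|\le\frac C{\sqrt N}\,\frac{|u|}{(1+|u|)^3}\qquad(|u|\le T\sqrt N).\tag{6.7}$$
For $|u|\le N^{\eta/3}$, this follows from (6.1). For larger $u$, both terms on the left are at most $C|u|^{-2k}$, and we take $k$ with $(2k-2)\eta/3\ge1/2$.

*Proof of Theorem 2.1.* In both cases the state is exponentially clustering. The bound (2.1) holds with $T=T(d,K)$, by Lemma 6.6 for ground states and by Lemma 6.5 for Gibbs states. Esseen's inequality [Fel71, Chapter XVI.3] and (6.7) give
$$d_{\rm Kol}(A,\gamma)\le\frac1\pi\int_{|u|\le T\sqrt N}|g(u)-e^{-v^2u^2/2}|\,\frac{du}{|u|}+\frac{C}{vT\sqrt N}\le\frac C{\sqrt N}. \qquad ∎$$

*Proof of Theorem 2.3.* Lemma 6.1 gives $\sigma^2\le CN$. By Chebyshev's inequality and (2.2), $3/4\le C(1+\sigma)/\sqrt N$, so $\sigma^2\ge cN$. Thus (6.7) applies, and
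$$\int_{-T}^T\big|\varphi(t)-e^{it\mu-\sigma^2t^2/2}\big|\,dt\le\frac CN.\tag{6.8}$$
It follows that $|\mathbb Ef_\pm(A)-\int f_\pm\,d\gamma|\le C(1+|I|)/N$. The density of $\gamma$ is at most $1/(\sigma\sqrt{2\pi})$, so $|\int f_\pm\,d\gamma-\gamma(I)|\le\sqrt{2\pi}/(T\sigma)$. This proves (2.3).

For (2.4), insert (6.8) into $\mathbb P(A=m)=\frac1{2\pi}\int_{-\pi}^\pi\varphi(t)e^{-itm}dt$. The Gaussian integral over $|t|>\pi$ is $O(e^{-cN})$. ∎

*Proof of Corollary 2.4.* By (6.3) and translation invariance, $\mathcal E(t)/(t^2N)$ converges, uniformly on $0<|t|\le T$, to the continuous even function
$$h(t)=\int\Big\|\int_0^1\alpha^\infty_{st}([A,V])\,ds\Big\|_2^2\,dV,$$
where $V$ acts at the origin.

Suppose that $h(t)=0$ for some $t>0$. The trace is faithful, so $\alpha_t^\infty$ fixes all operators at the origin. By translation invariance it is the identity, and $t$ is a period. If $h(0)=0$, the generator vanishes on all one-site operators, and every $t>0$ is a period. Hence $h$ has a positive minimum on $[-T,T]$ when there is no period in $(0,T]$. This proves the first assertion.

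If there is no period at all, (2.3) applies for every $T$. Since $\sigma\gamma([E,E+\delta])=\delta\,\mathfrak n((E-\mu)/\sigma)+O(\delta^2/\sigma)$, the upper limit of the left-hand side of (2.5) is at most $\sqrt{2\pi}/T$. Let $T\to\infty$. ∎

## References

### Articles

- [AAKS21] A. Anshu, S. Arunachalam, T. Kuwahara, M. Soleimanifar. Sample-efficient learning of interacting quantum systems. *Nature Phys.* 17 (2021).
- [BC15] F. Brandão, M. Cramer. Equivalence of statistical mechanical ensembles for non-critical quantum systems. arXiv:1502.03263.
- [CBG+26] M. Cramer, F. Brandão, M. Guţă, Á. Alhambra, M. Scandi. A Berry–Esseen bound for quantum lattice systems. Preprint (2026).
- [CKG23] C.-F. Chen, M. Kastoryano, A. Gilyén. An efficient and exact noncommutative quantum Gibbs sampler. arXiv:2311.09207.
- [DT77] R. Dobrushin, B. Tirozzi. The central limit theorem and the problem of equivalence of ensembles. *Comm. Math. Phys.* 54 (1977).
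- [FU15] J. Fröhlich, D. Ueltschi. Some properties of correlations of quantum lattice systems in thermal equilibrium. *J. Math. Phys.* 56 (2015).
- [GV89] D. Goderis, P. Vets. Central limit theorem for mixing quantum systems and the CCR-algebra of fluctuations. *Comm. Math. Phys.* 122 (1989).
- [HK06] M. Hastings, T. Koma. Spectral gap and exponential decay of correlations. *Comm. Math. Phys.* 265 (2006).
- [HW05] M. Hastings, X.-G. Wen. Quasiadiabatic continuation of quantum states. *Phys. Rev. B* 72 (2005).
- [Jan26] M. Janisch. A truncated-moment Berry–Esseen bound for dependency graphs. arXiv:2611.36519.
- [JL24] M. Janisch, T. Lehéricy. Berry–Esseen-type estimates for random variables with a sparse dependency graph. *J. Theoret. Probab.* 37 (2024); arXiv:2212.02590.
- [LR72] E. Lieb, D. Robinson. The finite group velocity of quantum spin systems. *Comm. Math. Phys.* 28 (1972).
- [NR04] K. Netočný, F. Redig. Large deviations for quantum spin systems. *J. Stat. Phys.* 117 (2004).
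- [NS06] B. Nachtergaele, R. Sims. Lieb–Robinson bounds and the exponential clustering theorem. *Comm. Math. Phys.* 265 (2006).
- [NSY19] B. Nachtergaele, R. Sims, A. Young. Quasi-locality bounds for quantum lattice systems I. *J. Math. Phys.* 60 (2019).
- [Tas18] H. Tasaki. On the local equivalence between the canonical and the microcanonical ensembles for quantum spin systems. *J. Stat. Phys.* 172 (2018).
- [Vaa85] J. Vaaler. Some extremal functions in Fourier analysis. *Bull. Amer. Math. Soc.* 12 (1985).

### Books

- [Fel71] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. II. Wiley, 1971.
- [FMN16] V. Féray, P.-L. Méliot, A. Nikeghbali. *Mod-φ Convergence: Normality Zones and Precise Deviations*. Springer, 2016.
- [SS91] L. Saulis, V. Statulevičius. *Limit Theorems for Large Deviations*. Kluwer, 1991.
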